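\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\gf}{\mathrm{GF}(q)}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Pm}{P_{\mathrm{MRD}}}
\newcommand{\Pk}{P_{\mathrm{KK}}}

\begin{document}
\title{Sharp Bounds on the Decoder Error Probability of Rank Metric Codes and Constant-Dimension Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gadouleau and Yan showed that, apart from one family of parameters, maximum rank distance (MRD) codes maximize the decoder error probability (DEP) of bounded distance decoding up to a constant factor. We remove both the factor and the exception. For $m\times n$ matrices with $n\le m$, over any channel on which errors with the same row space are equiprobable, no code has a larger DEP than an MRD code with the same minimum distance, provided that the code is linear or its codewords are equally likely. The reason is that the distance distribution of an MRD code dominates that of every other code term by term. For a single codeword of a nonlinear code, we show that the exact statement is false, and we prove an exponential bound with the best possible constant. For $n>m$ we find the worst-case exponent when $m$ is large; the DEP of a codeword can then tend to one. Finally, we treat arbitrary constant-dimension codes, for which the earlier bounds covered only liftings of rank metric codes. We give a bound on their average DEP that is attained precisely by $q$-Steiner systems, and a bound for each codeword whose constant is again best possible.
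\end{abstract}

\section{Introduction}\label{sec:intro}

Errors in random linear network coding can be controlled by \emph{constant-dimension codes} (CDCs) \cite{KK}, whose codewords are subspaces, or by \emph{rank metric codes} \cite{Del78,Gab,Roth}, whose codewords are matrices. The largest rank metric codes with a given minimum distance are the maximum rank distance (MRD) codes. Lifting \cite{SKK} turns a rank metric code into a CDC, and the liftings of MRD codes are called KK codes.

A bounded distance decoder (BDD) outputs the codeword within a fixed radius of the received word, and reports a failure if there is none. A failure is visible to the receiver, but a wrong codeword is not. The probability of a wrong codeword is the \emph{decoder error probability} (DEP). To our knowledge, the best general bounds on it are those of Gadouleau and Yan \cite{GY}, which extend \cite{GY08}. Let $K_q=\prod_{i\ge1}(1-q^{-i})$. For a code in $\gf^{m\times n}$ with minimum distance $d=2t+1+e$, where $e\in\{0,1\}$, they proved that the DEP at radius $t$ over an equal row space channel is less than
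\begin{equation}\label{eq:old}
K_q^{-2}\,q^{-t(m-n+t)-me}.
\end{equation}
For $n\le m$, they also proved that it is at most $H_q$ times the DEP of an MRD code, where $H_2=3.5$ and $H_q=\frac{q-1}{q-2}$ for $q>2$, except when $q=2$ and $m=n=d+1$. They obtained similar bounds for liftings.

In this paper, we ask for the sharp form of these results. Our contributions are the following.
\begin{itemize}
\item For $n\le m$, every term of the average distance distribution of a code is at most the corresponding term for an MRD code with the same minimum distance (Proposition~\ref{prop:dist}). Hence MRD codes have \textbf{exactly} the largest average DEP, for every field, radius, and equal row space channel, and this property characterizes them (Proposition~\ref{prop:main}). For linear codes no averaging is needed.

\item For a single codeword of an arbitrary code with $n\le m$, we replace $K_q^{-2}$ in (\ref{eq:old}) by $K_q^{-1}$, and $H_q$ by a factor that tends to $1$ as $m-n+t$ grows (Proposition~\ref{prop:single}). The constant $K_q^{-1}$ is \textbf{optimal}, and the factor cannot be removed (Proposition~\ref{prop:sharp}). For $n>m$ and large $m$, the exponent in (\ref{eq:old}) is optimal up to $n=m+t+e$, and we find the optimal exponent beyond that point (Proposition~\ref{prop:wide}).

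\item For CDCs, we \textbf{drop the lifting hypothesis}. The average DEP of any CDC satisfies an explicit bound, which is attained precisely by $q$-Steiner systems (Proposition~\ref{prop:cdcmain}). The DEP of every codeword satisfies the exponential bounds proved for liftings in \cite{GY}, now with the optimal constant (Proposition~\ref{prop:cdcsingle}). For $q=2$, the constant drops from about $20.7$ to about $3.46$.
\end{itemize}

The bounds in \cite{GY}, like those in \cite{MS,Tol} for the Hamming metric, estimate the number of codewords with a given support around one fixed codeword. Exact extremality cannot be reached in this way, because it is false for a fixed codeword. We use instead the positivity behind Delsarte's linear programming method \cite{Del73}, expressed through binomial moments as in \cite{AB}. That method has been used to estimate Hamming distance distributions \cite{ABL} and to minimize energies among codes of a given size \cite{CZ}. For our two spaces, its optimum for the size of a code is determined in \cite{SW}. We show that one distribution maximizes not only the size, but all the terms at once. The extremal distributions themselves are known: see \cite{Del78,Gab} for MRD codes and \cite{KiKl} for $q$-Steiner systems. The number of codewords of maximum rank is bounded in \cite{PSZ} in a different setting, namely for $\mathrm{GF}(q^m)$-linear codes of a given dimension. Our construction for $n>m$ uses hypergraph matchings, which were applied to other coding problems in \cite{BE,LS}.

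Section~\ref{sec:prelim} fixes the notation. Rank metric codes are treated in Section~\ref{sec:rank} and CDCs in Section~\ref{sec:cdc}. The longer proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $E_r(q,n)$ be the set of $r$-dimensional subspaces of $\gf^n$. We write $\alpha(m,u)=\prod_{i=0}^{u-1}(q^m-q^i)$ and $K_q(h)=\prod_{i=1}^h(1-q^{-i})$, so that $K_q(h)$ decreases to $K_q$. The Gaussian binomial $\gb nr=|E_r(q,n)|$ is zero for $r>n$, and otherwise
\begin{equation}\label{eq:gauss}
\gb nr=\frac{K_q(n)}{K_q(r)K_q(n-r)}\,q^{r(n-r)}\le K_q(r)^{-1}q^{r(n-r)}.
\end{equation}
A \emph{$d$-code} is a nonempty set whose distinct elements are at distance at least $d$. A bar over a quantity that depends on a codeword denotes its average over the code.

\subsection{Rank Metric Codes}

The distance between $\bC,\bD\in\gf^{m\times n}$ is $\rk(\bC-\bD)$, and we take $1\le d\le\min\{m,n\}$. We view a matrix $\bC$ as a linear map from $\gf^n$ to $\gf^m$, and we denote its row space by $R(\bC)$. For a codeword $\bC$ of a code $\cC$ and a subspace $W$, let
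\[
A_W(\bC)=|\{\bD\in\cC: R(\bD-\bC)=W\}|.
\]

Two distinct words of a $d$-code cannot agree on a subspace of dimension $n-d+1$, so the code has at most $q^{m(n-d+1)}$ words. For $n\le m$, the $d$-codes of this size are the MRD codes, and they exist for all parameters \cite{Del78,Gab,Roth}. In an MRD code, linear or not, every linear map on a subspace of dimension $n-d+1$ extends to a unique codeword. Thus for $\dim W=w\ge d$, exactly $q^{m(w-d+1)}$ codewords satisfy $R(\bD-\bC)\subseteq W$. M\"obius inversion gives the classical formula $A_W(\bC)=\mu(w,d)$, where
\begin{equation}\label{eq:mu}
\mu(w,d)=\sum_{j=0}^{w-d}(-1)^jq^{\binom j2}\gb wj\left(q^{m(w-d+1-j)}-1\right).
\end{equation}
This is also the number of injective maps in a linear MRD code in $\gf^{m\times w}$. Since $q^{m(w-d)}$ words of that code vanish on each one-dimensional subspace,
\begin{equation}\label{eq:mulow}
\mu(w,d)\ge q^{m(w-d+1)}\left(1-\gb w1q^{-m}\right).
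\end{equation}

\subsection{Constant-Dimension Codes}

The subspace distance \cite{KK} between $C$ and $D$ is $\dim C+\dim D-2\dim(C\cap D)$, and their injection distance \cite{SK} is $\max\{\dim C,\dim D\}-\dim(C\cap D)$. A CDC is a subset of $E_r(q,n)$. By duality we assume $2r\le n$, and when discussing CDCs we put $m=n-r$. The term $d$-code, for $1\le d\le r$, refers to the injection distance, and $A_w(C)$ is the number of codewords at injection distance $w$ from $C$. The lifting of $\bC\in\gf^{r\times m}$ is $R(\mathbf I_r|\bC)$. It converts rank distance into injection distance \cite{SKK}.

Every subspace of dimension $k=r-d+1$ lies in at most one word of a $d$-code. The code is a \emph{$q$-Steiner system} if every such subspace lies in exactly one word, or equivalently if the code has $\gb nk/\gb rk$ words. Keevash, Sah, and Sawhney \cite{KSS} proved that for fixed $q$ and $r>k\ge1$, these systems exist for all sufficiently large $n$ such that $\gb{r-i}{k-i}$ divides $\gb{n-i}{k-i}$ for $0\le i<k$. The divisibility conditions hold, for instance, when $r!$ divides $n-r$. The counterpart of (\ref{eq:mu}) is
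\begin{equation}\label{eq:sigma}
\sigma(w,d)=\sum_{j=0}^{w-d}(-1)^jq^{\binom j2}\gb wj\left(\prod_{i=d}^{w-j}\frac{q^{m+i}-1}{q^i-1}-1\right).
\end{equation}

\section{DEP for Rank Metric Codes}\label{sec:rank}

We use the \emph{equal row space channel} of \cite{GY}. When $\bC$ is sent, $\bC+\bE$ is received, and given its row space $U$, the error $\bE$ is uniform among the $\alpha(m,u)$ possible matrices, where $u=\dim U\le\min\{m,n\}$. Equal column space channels are obtained by transposition. Throughout, $\cC$ is a $d$-code, the decoding radius is any $t\ge0$ with $2t<d$, and $e=d-1-2t$. We denote the DEP given $\bC$ and $U$ by $P(\bC,U,t)$, and its average over $\bC\in\cC$ by $\bar P(U,t)$.

Let $g(U,t,W)$ be the number of matrices with row space $U$ within distance $t$ of a fixed matrix with row space $W$. Left multiplication by invertible matrices shows that the choice of the fixed matrix does not matter. The decoding balls are disjoint, so, as in \cite[Proposition 1]{GY},
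\begin{equation}\label{eq:P}
P(\bC,U,t)=\frac1{\alpha(m,u)}\sum_{W:\ d\le\dim W\le m}A_W(\bC)\,g(U,t,W).
\end{equation}
This is zero for $u<d-t$. For an MRD code with $n\le m$ it depends on neither the code nor the codeword, and we denote it by $\Pm(U,t)$.

\subsection{Average DEP}

We first compare distance distributions.

\begin{proposition}\label{prop:dist}
Let $\cC$ be a $d$-code in $\gf^{m\times n}$, and let $d\le w\le n\le m$. Then
\[
\bar A_W\le\mu(w,d)\qquad\text{for all }W\in E_w(q,n).
\]
Equality holds for all $W\in E_w(q,n)$ if and only if $\cC$ is an MRD code with minimum distance $d$.
\end{proposition}

Proposition~\ref{prop:dist} is proved in Appendix~\ref{app:dist}. It yields our main result.

\begin{proposition}\label{prop:main}
Let $\cC$ be any $d$-code in $\gf^{m\times n}$ with $n\le m$, and let $2t<d$. Then for every row space $U$,
\begin{equation}\label{eq:main}
\bar P(U,t)\le\Pm(U,t).
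\end{equation}
For each $u$ with $d-t\le u\le n$, equality holds for all $U\in E_u(q,n)$ if and only if $\cC$ is an MRD code with minimum distance $d$. If $\cC$ is linear, or merely closed under addition, then $P(\bC,U,t)\le\Pm(U,t)$ for every $\bC\in\cC$.
\end{proposition}

\begin{IEEEproof}
Averaging (\ref{eq:P}) and applying Proposition~\ref{prop:dist} gives (\ref{eq:main}). Suppose that equality holds for all $U\in E_u(q,n)$, and let $w=\max\{u,d\}$. Given $W\in E_w(q,n)$, choose $U\subseteq W$ of dimension $u$. Projecting the rows of a matrix with row space $W$ onto $U$ changes it by a matrix of rank $w-u\le t$, so $g(U,t,W)>0$. Hence $\bar A_W=\mu(w,d)$ for all such $W$, and $\cC$ is MRD. Finally, $A_W(\bC)$ does not depend on $\bC$ when $\cC$ is closed under addition.
\end{IEEEproof}

Averaging (\ref{eq:main}) over $U$ shows that MRD codes have the largest overall DEP on every equal row space channel, when the sent codeword is uniform and independent of the error. If all errors of the same rank are equiprobable, the channel is invariant under transposition, and the condition $n\le m$ can be dropped.

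\subsection{DEP of a Single Codeword}

We now allow the code to be nonlinear and the sent codeword to be arbitrary.

\begin{proposition}\label{prop:single}
Let $\cC$ be a $d$-code in $\gf^{m\times n}$ with $n\le m$. For all $\bC\in\cC$ and all $U$,
\begin{equation}\label{eq:single}
P(\bC,U,t)\le K_q(d-1)^{-1}q^{-t(m-n+t)-me}<K_q^{-1}q^{-t(m-n+t)-me}.
\end{equation}
Moreover,
\begin{equation}\label{eq:ratio}
(1-\eta)\,P(\bC,U,t)\le\Pm(U,t),\qquad\text{where }\eta=\frac{q^{n-t}+q^t-1}{(q-1)q^m}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:single}. Since $n>2t$, we have $\eta<2q^{-(m-n+t)}/(q-1)$. For $t\ge1$ we also have $\eta\le\frac5{8(q-1)}$, and hence $(1-\eta)^{-1}<H_q$, including in the case $q=2$, $m=n=d+1$ excluded in \cite{GY}. The next result shows that the constant in (\ref{eq:single}) is optimal and that $\eta$ cannot be replaced by zero.

\begin{proposition}\label{prop:sharp}
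(i) For fixed $q$ and $e$, the constant $K_q^{-1}$ in (\ref{eq:single}) cannot be replaced by a smaller one, even for linear MRD codes.

(ii) For every $q$ and every $m\ge4$, there is a $3$-code in $\gf^{m\times4}$ containing $\bO$ such that $P(\bO,U,1)>\Pm(U,1)$ for $U=\gf^4$.
\end{proposition}

\begin{IEEEproof}
(i) We use errors of the least possible rank, as in \cite[Proposition 2]{GY}. Let $u=d-t$, and let $\bD$ have rank $d$ with $U\subseteq R(\bD)$. There are $q^{ut}$ projections of $R(\bD)$ onto $U$. Applying them to the rows of $\bD$ gives distinct matrices with row space $U$ at distance $t$ from $\bD$. Thus
\begin{equation}\label{eq:capture}
g(U,t,W)\ge q^{ut}\qquad\text{if }U\subseteq W,\ \dim U=d-t,\ \dim W=d.
\end{equation}
Since $\mu(d,d)=q^m-1$, we get $\Pm(U,t)\ge\gb{n-u}t(q^m-1)q^{ut-mu}$. By (\ref{eq:gauss}), this is asymptotic to $K_q(t)^{-1}q^{-t(m-n+t)-me}$ as $n\to\infty$ with $m\ge n$. Now let $t\to\infty$.

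(ii) Put $Q=q^m$ and $c=q+q^2+q^3$, so that $\gb41=c+1$. Take a linear MRD code with $d=3$; it has $Q^2$ words. Any given matrix is within distance $1$ of a uniformly random translate of this code with probability
\[
\delta=\frac{1+(c+1)(Q-1)}{Q^2}=\frac{c+1}Q-\frac c{Q^2}.
\]
So some translate is within distance $1$ of at least a fraction $\delta$ of the matrices of rank $4$. (Translates are used in the same way for constant-rank codes in \cite{GY10}.) Delete its words of rank at most $2$, which are not within distance $1$ of any such matrix, and add $\bO$. The result is a $3$-code with $P(\bO,U,1)\ge\delta$.

For the MRD code itself, a uniform matrix $\bE$ of rank $4$ agrees with a codeword on a given hyperplane with probability $\mu(3,2)/\alpha(m,3)$. Summing over hyperplanes counts $\bE$ once if it is at distance $1$ from the code, and $c+1$ times if it is a codeword. With $N=(Q-q)(Q-q^2)(Q-q^3)$, this gives
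\[
\Pm(U,1)=(c+1)\frac{\mu(3,2)}{\alpha(m,3)}-c\,\frac{\mu(4,3)}{\alpha(m,4)}
=\frac{(c+1)(Q-q-q^2)}{(Q-q)(Q-q^2)}-\frac{c(Q-c)}N.
\]
Therefore
\[
Q^2N\,\bigl(\delta-\Pm(U,1)\bigr)=(c+1)q^3Q(Q-q^3)-c^2q^2Q+cq^6,
\]
which is positive because $q(Q-q^3)\ge q^4>c$.
\end{IEEEproof}

It remains to consider matrices with more columns than rows.

\begin{proposition}\label{prop:wide}
Let $m\le n$, and put
\[
\theta=\min\left\{q^{-t(m-n+t)-me},\ q^{-(m-t)e}\right\}.
\]
(i) Every $d$-code in $\gf^{m\times n}$ satisfies $P(\bC,U,t)<K_q^{-2}\theta$ for all $\bC$ and $U$.

(ii) Fix $q$, $d$, $t$, and $\varepsilon>0$. For all sufficiently large $m$, all $n\ge m$, and all $U\in E_{d-t}(q,n)$, some $d$-code containing $\bO$ satisfies $P(\bO,U,t)\ge(1-\varepsilon)\theta$.
\end{proposition}

The proof is in Appendix~\ref{app:wide}. The first term in $\theta$ is that of (\ref{eq:old}), and the second takes over at $n=m+t+e$. In particular, if $d=2t+1$ and $n\ge m+t$, then $\theta=1$, and almost every error with row space $U$ can be decoded wrongly. The bound (\ref{eq:old}) exceeds $1$ in this range and is not contradicted. However, the conclusion drawn in \cite{GY} that the DEP of a codeword always decays exponentially in $t^2$ needs a restriction on the shape of the matrices.

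Two quantities are not determined by these results. One is the exact maximum of $P(\bC,U,t)$ over nonlinear codes with given parameters. The other is the maximum of the average $\bar P(U,t)$ when $m<n$.

\section{DEP for Arbitrary CDCs}\label{sec:cdc}

\subsection{Distance Distributions of CDCs}

The next result is proved together with Proposition~\ref{prop:dist} in Appendix~\ref{app:dist}.

\begin{proposition}\label{prop:cdcdist}
Let $\cC$ be a $d$-code in $E_r(q,n)$ with $2r\le n$, and let $d\le w\le r$. Then $\bar A_w\le\gb rw\sigma(w,d)$. Equality holds if and only if $\cC$ is a $q$-Steiner system with $k=r-d+1$.
\end{proposition}

\subsection{Average DEP}

We use the \emph{symmetric operator channel} of \cite{GY}. Given its dimension $v$ and its subspace distance $u$ from the sent codeword $C$, the received subspace $V$ is uniform. We fix $u$ and $v$ for which such subspaces exist.

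The BDDs for both metrics output a codeword $D$ exactly when $\dim(V\cap D)\ge z$, for some threshold $z$. For subspace radius $s\le d-1$ we have $z=\lceil(v+r-s)/2\rceil$, and for injection radius $t$ with $2t<d$ we have $z=\max\{v,r\}-t$. In this section we put
\[
a=v-z,\qquad b=r-z,\qquad e=d-1-a-b.
\]
In both cases $e\ge0$, so at most one codeword meets the threshold. We assume $a,b\ge0$, since otherwise the decoder always fails. Thus the decoder corrects $a$ errors and $b$ erasures. We denote its DEP by $P(C)$ and the average over the code by $\bar P$.

Let $g_w$ be the probability that $\dim(V\cap D)\ge z$, for a fixed $D\in E_r(q,n)$ at injection distance $w$ from $C$. It does not depend on the pair $(C,D)$, as the general linear group is transitive on such pairs. Hence, as in \cite[Propositions 5 and 8]{GY},
\begin{equation}\label{eq:Pcdc}
P(C)=\sum_{w=d}^rA_w(C)\,g_w.
\end{equation}
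For a KK code, $A_w(C)=\gb rw\mu(w,d)$, and we denote the DEP by $\Pk$.

\begin{proposition}\label{prop:cdcmain}
For a BDD in either metric, every $d$-code in $E_r(q,n)$ with $2r\le n$ satisfies
\begin{equation}\label{eq:cdcmain}
\bar P\le\sum_{w=d}^r\gb rw\sigma(w,d)\,g_w.
\end{equation}
If the right-hand side is positive, equality holds if and only if the code is a $q$-Steiner system with $k=r-d+1$.
\end{proposition}

\begin{IEEEproof}
Average (\ref{eq:Pcdc}) and apply Proposition~\ref{prop:cdcdist} to each term. If the right-hand side is positive, then $g_w>0$ for some $w$, and equality forces $\bar A_w=\gb rw\sigma(w,d)$.
\end{IEEEproof}

By \cite{KSS}, the right-hand side of (\ref{eq:cdcmain}) is the exact maximum for all sufficiently large $n$ that meet the divisibility conditions. When no $q$-Steiner system exists, we do not know the exact maximum over all CDCs. For liftings it is always known, and the scalar in \cite[Corollary 3]{GY} disappears on average.

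\begin{corollary}
The lifting of any $d$-code in $\gf^{r\times(n-r)}$ satisfies $\bar P\le\Pk$.
\end{corollary}

\begin{IEEEproof}
Proposition~\ref{prop:dist}, applied to the transposed code, gives $\bar A_w\le\gb rw\mu(w,d)$. Now use (\ref{eq:Pcdc}).
\end{IEEEproof}

\subsection{DEP of a Single Codeword}

\begin{proposition}\label{prop:cdcsingle}
For a BDD in either metric, every word $C$ of every $d$-code in $E_r(q,n)$ with $2r\le n$ satisfies
\begin{equation}\label{eq:cdcsingle}
P(C)\le\gb va q^{-(n-r)(d-1-b)}<K_q^{-1}q^{-a(n-2r+b)-(n-r)e}.
\end{equation}
The constant $K_q^{-1}$ cannot be replaced by a smaller one, even for KK codes. Moreover,
\begin{equation}\label{eq:cdcratio}
(1-\eta')\,P(C)\le\Pk,\qquad\text{where }\eta'=\frac{q^{1-d}+q^{-(n-2r+b)}+q^{a-(n-r)}}{q-1}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:cdc}. For $s=d-1$ and for $t=\lfloor\frac{d-1}2\rfloor$, the exponent in (\ref{eq:cdcsingle}) is that of \cite[Propositions 5 and 8]{GY}. Those bounds apply to liftings only, and their constant is $K_q^{-2}\sum_{i\ge0}q^{-3i^2/4}$. Since $a<r-b$, we have $\eta'\to0$ when $d$ and $n-2r+b$ tend to infinity. In this regime, KK codes have asymptotically the largest DEP among \textbf{all} CDCs.

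\appendix

\subsection{Proof of Propositions \ref{prop:dist} and \ref{prop:cdcdist}}\label{app:dist}

Both propositions reduce to a lemma about the largest possible distance.

\begin{lemma}\label{lem:top}
Let $1\le d\le w\le m$ and $k=w-d+1$. Let $\cC$ be a $d$-code in $\Omega$, where $\Omega$ is $\gf^{m\times w}$ or $E_w(q,m+w)$. Let $\bar A_w$ be the average number of codewords at distance $w$ from a codeword.

(i) For matrices, $\bar A_w\le\mu(w,d)$, with equality if and only if $|\cC|=q^{mk}$.

(ii) For subspaces, $\bar A_w\le\sigma(w,d)$, with equality if and only if $|\cC|=\gb{m+w}k/\gb wk$.
\end{lemma}

\begin{IEEEproof}
We first recall some eigenvalues. We then write $\bar A_w$, up to an additive constant, as a convex combination of $k+1$ explicit alternating sums. Finally, we show that the sum corresponding to an optimal code is the largest.

\emph{Step 1: Eigenvalues.} For $x,y\in\Omega$, let $\nu(x,y)$ be $w$ minus their distance, that is, $\dim\ker(x-y)$ or $\dim(x\cap y)$. Let $B_j$ be the $\Omega\times\Omega$ matrix with entries $\gb{\nu(x,y)}j$. For $0\le h<w$ and $0\le l\le w$, put
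\[
\gamma_{h,l}=q^m\ \text{ in case (i)},\qquad
\gamma_{h,l}=\frac{q^{m+w-h}-q^l}{q^{w-h}-1}\ \text{ in case (ii)}.
\]
Since $l\le m$, we have in both cases
\begin{equation}\label{eq:gamma}
q^m\le\gamma_{h,l}\le\gamma_{h,0}.
\end{equation}
There is an orthogonal decomposition $\mathbb C^\Omega=\mathcal H_0\oplus\dots\oplus\mathcal H_w$, with $\mathcal H_0$ the constant functions, such that $B_j$ acts on $\mathcal H_l$ as zero if $l>j$, and as the scalar
\begin{equation}\label{eq:lambda}
\lambda_{j,l}=\gb{w-l}{j-l}\prod_{h=j}^{w-1}\gamma_{h,l}
\end{equation}
if $l\le j$. This is classical \cite{Del76,Del78}. We recall the spaces $\mathcal H_l$ and check (\ref{eq:lambda}) in our notation.

In case (i), $\mathcal H_l$ is spanned by the characters $\mathbf X\mapsto\psi(\mathrm{tr}(\mathbf X\mathbf Y^T))$ with $\rk\,\mathbf Y=l$, where $\psi$ is a nontrivial additive character of $\gf$. The sum of this character over the matrices vanishing on a $j$-dimensional subspace $Z$ is $q^{m(w-j)}$ if $R(\mathbf Y)\subseteq Z$, and zero otherwise. Summing over $Z$ gives (\ref{eq:lambda}).

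In case (ii), take a function $f$ on $E_l(q,m+w)$ whose sum over the subspaces containing any given $(l-1)$-dimensional subspace is zero. For $\dim Y=h\ge l$, put $f_h(Y)=\sum_{L\subseteq Y}f(L)$. The functions $f_w$ form $\mathcal H_l$. Summing the condition on $f$ over the $(l-1)$-dimensional subspaces of $Y$ shows that the values $f(L)$ with $\dim(L\cap Y)=l-1$ add up to $-\gb l1f_h(Y)$. Hence
\[
\sum_{X\supset Y}f_{h+1}(X)=\left(\gb{m+w-h}1-\gb l1\right)f_h(Y)=\gb{w-h}1\gamma_{h,l}\,f_h(Y).
\]
Let $\dim Z=j$. Iterating, and dividing by the number of chains from $Z$ to $X$, we find that $\sum_{X\supseteq Z}f_w(X)$ equals $f_j(Z)\prod_{h=j}^{w-1}\gamma_{h,l}$ if $j\ge l$, and hence vanishes if $j<l$. Since $\sum_{Z\subseteq X}f_j(Z)=\gb{w-l}{j-l}f_w(X)$, we obtain (\ref{eq:lambda}).

\emph{Step 2: A convex combination.} Let $\chi$ be the indicator function of $\cC$, and let $c_l\ge0$ be the squared norm of its projection onto $\mathcal H_l$, divided by $|\cC|$. Then
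\[
M_j:=\frac1{|\cC|}\sum_{x,y\in\cC}\gb{\nu(x,y)}j=\sum_{l=0}^j\lambda_{j,l}\,c_l.
\]
Distinct codewords satisfy $\nu(x,y)\le k-1$, so $M_k=\gb wk$. Therefore the numbers $p_l=\lambda_{k,l}c_l/\gb wk$, for $0\le l\le k$, are nonnegative and sum to $1$. As $c_0=|\cC|/|\Omega|$ and $|\Omega|=\lambda_{0,0}$, we have $p_0=|\cC|/\prod_{h<k}\gamma_{h,0}$. So $p_0=1$ if and only if $\cC$ has the size stated in the lemma.

By the $q$-binomial theorem, $\sum_j(-1)^jq^{\binom j2}\gb\nu j$ is $1$ for $\nu=0$ and $0$ for $\nu>0$. Applying this to the pairs of distinct codewords gives
\begin{equation}\label{eq:convex}
\bar A_w=\sum_{j=0}^{k-1}(-1)^jq^{\binom j2}\left(M_j-\gb wj\right)
=\sum_{l=0}^kp_lF_l-\sum_{j=0}^{k-1}(-1)^jq^{\binom j2}\gb wj,
\end{equation}
where
\[
F_l=\sum_{j=l}^{k-1}(-1)^jT_{l,j},\qquad
T_{l,j}=q^{\binom j2}\gb wk\frac{\lambda_{j,l}}{\lambda_{k,l}}
=q^{\binom j2}\gb wj\frac{\gb jl}{\gb kl}\prod_{h=j}^{k-1}\gamma_{h,l}.
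\]
When $p_0=1$, the right-hand side of (\ref{eq:convex}) is $\mu(w,d)$ in case (i) and $\sigma(w,d)$ in case (ii). It remains to prove that $F_l<F_0$ for $1\le l\le k$.

\emph{Step 3: Comparing the sums.} For $l\le j\le k-2$, (\ref{eq:gamma}) and $w\le m$ give
\begin{equation}\label{eq:decay}
\frac{T_{l,j+1}}{T_{l,j}}=\frac{q^w-q^j}{(q^{j+1-l}-1)\gamma_{j,l}}<\frac1{q^{j+1-l}-1}\le1.
\end{equation}
So each $F_l$ with $l<k$ is an alternating sum of strictly decreasing positive terms. It follows that $F_0>0=F_k$, and that $F_l<0$ for odd $l<k$.

Now let $l$ be even, with $2\le l\le k-1$. Then $\gb kl\ge\gb32\ge7$, and (\ref{eq:gamma}) and (\ref{eq:decay}) give
\[
F_l\le T_{l,l}\le T_{0,l}\Big/\gb kl\le\tfrac17T_{0,2}.
\]
On the other hand, put $T_{0,3}=0$ if $k=3$. Then $T_{0,3}<\frac17T_{0,2}$ by (\ref{eq:decay}), and
\[
F_0\ge(T_{0,0}-T_{0,1})+(T_{0,2}-T_{0,3})>\tfrac67T_{0,2}.
\]
Hence $F_l<F_0$.
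\end{IEEEproof}

We now prove Proposition~\ref{prop:dist}.

\begin{IEEEproof}
Fix a $w\times n$ matrix $\mathbf G$ with row space $W$. Partition $\cC$ into classes, placing $\bC$ and $\bD$ together when $R(\bD-\bC)\subseteq W$. Each class has the form $\{\bC+\mathbf F\mathbf G:\mathbf F\in\cC'\}$, where $\cC'$ is a $d$-code in $\gf^{m\times w}$. The difference of two of its words has row space $W$ exactly when the corresponding words of $\cC'$ are at distance $w$. Thus $\bar A_W$ is a weighted mean, with positive weights, of quantities bounded in Lemma~\ref{lem:top}(i). This proves the inequality, and equality holds if and only if every $\cC'$ is MRD.

MRD codes give equality. Conversely, suppose that equality holds for all $W\in E_w(q,n)$. Let $\bC\in\cC$ and $Y\in E_{n-d}(q,n)$, and choose $W\supseteq Y^\perp$. The class of $\bC$ is MRD, so exactly $q^m$ codewords agree with $\bC$ on $Y$. Their values at any vector outside $Y$ are distinct, and so exhaust $\gf^m$. Now let $Y$ be spanned by all but one of the first $n-d+1$ unit vectors. We see that, within $\cC$, any one of the first $n-d+1$ columns can be changed at will while the other $n-d$ are kept fixed. Hence $|\cC|=q^{m(n-d+1)}$.
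\end{IEEEproof}

Finally, we prove Proposition~\ref{prop:cdcdist}.

\begin{IEEEproof}
For $J\in E_{r-w}(q,n)$, let $\cC_J=\{C/J:J\subseteq C\in\cC\}$. If it is nonempty, this is a $d$-code in $E_w(q,m+w)$, where $m=n-r\ge w$. Each pair of codewords at distance $w$ gives a pair at distance $w$ in $\cC_J$ for exactly one $J$, namely their intersection. By Lemma~\ref{lem:top}(ii),
\[
|\cC|\,\bar A_w\le\sigma(w,d)\sum_J|\cC_J|=\sigma(w,d)\gb rw|\cC|.
\]
Call a subspace covered if it lies in a codeword, and let $k=r-d+1$. By the lemma, equality means that for every covered $J$, all $k$-dimensional subspaces containing $J$ are covered. This holds for a $q$-Steiner system. Conversely, suppose that it holds. Let $Y,Y'\in E_k(q,n)$ meet in dimension $k-1\ge r-w$. If $Y$ is covered, then so is $Y'$, as we see by choosing $J\subseteq Y\cap Y'$. Any two elements of $E_k(q,n)$ are joined by a sequence of such steps, so all of them are covered.
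\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:single}}\label{app:single}

The idea is to count restrictions of codewords to the subspaces on which they agree with the error, rather than the codewords themselves.

\begin{IEEEproof}
By translation we assume $\bC=\bO$. The error $\bE$ is uniform among the maps with kernel $U^\perp$. For a subspace $Z$ of $\gf^n$, let $\pi(Z)$ be the probability that $\bE$ agrees on $Z$ with a nonzero codeword. A decoder error occurs exactly when this happens for some $Z$ of codimension $t$. Hence
\begin{equation}\label{eq:union}
P(\bO,U,t)\le\sum_{Z\in E_{n-t}(q,n)}\pi(Z).
\end{equation}

Let $Z$ have codimension $s\le t$, and put $w=\dim Z-\dim(Z\cap U^\perp)$. The restriction of $\bE$ to $Z$ is uniform among the $\alpha(m,w)$ maps with kernel $Z\cap U^\perp$. A codeword with such a restriction vanishes on a subspace of dimension $n-s-w$. If it is nonzero, this forces $w\ge d-s$. The codeword is then determined by its values on $w-d+s+1$ fixed vectors of $Z$ that are independent modulo $Z\cap U^\perp$, and these values are linearly independent. Thus
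\begin{equation}\label{eq:pi}
\pi(Z)=0\ \text{ if }w<d-s,\qquad
\pi(Z)\le\frac{\alpha(m,w-d+s+1)}{\alpha(m,w)}=\prod_{i=1}^{d-s-1}\frac1{q^m-q^{w-i}}\ \text{ otherwise}.
\end{equation}
So far we have not used $n\le m$. For $s=t$, this hypothesis gives $w\le n-t\le m-t$, so
\[
\pi(Z)\le q^{-m(d-t-1)}\prod_{i=1}^{d-t-1}(1-q^{-t-i})^{-1}=q^{-m(t+e)}\frac{K_q(t)}{K_q(d-1)}.
\]
By (\ref{eq:gauss}), the sum (\ref{eq:union}) has at most $K_q(t)^{-1}q^{t(n-t)}$ terms. This proves (\ref{eq:single}).

We turn to (\ref{eq:ratio}). For $Z$ of codimension $t$, put $\pi^*(Z)=q^{m(w-d+t+1)}/\alpha(m,w)$ if $w\ge d-t$, and $\pi^*(Z)=0$ otherwise. This does not depend on the code, and every $d$-code satisfies $P(\bO,U,t)\le\sum_Z\pi^*(Z)$. It suffices to show that $\Pm(U,t)\ge(1-\eta)\sum_Z\pi^*(Z)$.

So let the code be MRD. Its restrictions to $Z$ form an MRD code with minimum distance $d-t$. Hence $\pi(Z)=\mu(w,d-t)/\alpha(m,w)$ for $w\ge d-t$, and (\ref{eq:mulow}) gives
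\begin{equation}\label{eq:pilow}
\pi(Z)\ge\left(1-\gb{n-t}1q^{-m}\right)\pi^*(Z).
\end{equation}
The events ``$\ker(\bE-\bD)=Z$ for some nonzero codeword $\bD$'' are disjoint for distinct $Z$, and each is a decoder error. Therefore
\begin{equation}\label{eq:bonf}
\Pm(U,t)\ge\sum_Z\Bigl(\pi(Z)-\sum_{Z'}\pi(Z')\Bigr),
\end{equation}
where $Z'$ runs over the $\gb t1$ subspaces of codimension $t-1$ containing $Z$. The inner sum is empty for $t=0$. For $t\ge1$, the rank of $\bE$ on $Z'$ is $w$ or $w+1$, and in either case (\ref{eq:pi}) gives
\[
\pi(Z')\le\frac{\pi^*(Z)}{q^m-q^w}\le\frac{\pi^*(Z)}{q^m(1-q^{-t})}.
\]
So the inner sum is at most $q^{t-m}\pi^*(Z)/(q-1)$. Combining this with (\ref{eq:pilow}) and (\ref{eq:bonf}) proves (\ref{eq:ratio}).
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:wide}}\label{app:wide}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite[Theorem 1.2]{Kahn}.

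\begin{lemma}[Kahn]\label{lem:kahn}
For every $\kappa$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that the edges of a finite hypergraph have size at most $\kappa$ and carry nonnegative weights. Suppose that the edges containing any one vertex have total weight at most $1$, and that those containing any two distinct vertices have total weight less than $\delta$. Then there is a family of pairwise disjoint edges whose size is at least $1-\varepsilon$ times the sum of all the weights.
\end{lemma}

We now prove Proposition~\ref{prop:wide}.

\begin{IEEEproof}
(i) Since $w\le m$, (\ref{eq:union}) and (\ref{eq:pi}) give $P(\bC,U,t)<K_q^{-2}q^{-t(m-n+t)-me}$, as in \cite{GY}. For the second term of $\theta$, assume $\bC=\bO$ and $u\ge d-t$. For each $T\in E_t(q,m)$, fix an $(m-t)\times m$ matrix $\mathbf H_T$ with kernel $T$. A decoder error implies $\mathbf H_T\bE=\mathbf H_T\bD$ for some $T$ and some $\bD\in\cC$.

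For fixed $T$, the matrices $\mathbf H_T\bD$ whose row space lies in $U$ can be identified with a $(d-t)$-code in $\gf^{(m-t)\times u}$. So there are at most $q^{(m-t)(u-d+t+1)}$ of them. Each equals $\mathbf H_T\bE$ for at most $q^{tu}$ errors $\bE$. Using $\alpha(m,u)>K_qq^{mu}$, we obtain
\[
P(\bO,U,t)\le\gb mt\frac{q^{(m-t)(u-d+t+1)+tu}}{\alpha(m,u)}<K_q^{-2}q^{-(m-t)e}.
\]

(ii) Let $u=d-t=t+1+e$. For $n\ge m+t+e$, the value of $\theta$ does not depend on $n$. By changing basis and appending zero columns, we may therefore assume $m\le n\le m+t+e$. Asymptotic notation refers to $m\to\infty$. We build a hypergraph in which disjoint edges give a $d$-code, and then verify the hypotheses of Lemma~\ref{lem:kahn}.

\emph{The hypergraph.} The vertices are the triples $(W,S,\beta)$, where for some $0\le i\le t$,
\[
U\subseteq W\in E_{u+i}(q,n),\qquad S\in E_{t+1-i}(q,m),
\]
and $\beta$ is a bilinear form on $W\times S$. Let $\mathcal D$ be the set of matrices $\bD$ of rank $d$ with $U\subseteq R(\bD)$. Denote the column space of $\bD$ by $S(\bD)$. The rule $\beta_\bD(\mathbf f,\bD\bx)=\mathbf f\bx$ defines a bilinear form on $R(\bD)\times S(\bD)$. The edge of $\bD$ consists of the vertices with $W\subseteq R(\bD)$, $S\subseteq S(\bD)$, and $\beta$ the restriction of $\beta_\bD$. Its size depends only on $q$, $d$, and $t$. Its vertices with $i=t$ determine $\beta_\bD$, and hence $\bD$.

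Suppose that $\bD,\bD'\in\mathcal D$ and $\rk(\bD-\bD')<d$. Let $W=R(\bD)\cap R(\bD')$ have dimension $u+i$. The restriction of $\bD$ to $\ker(\bD-\bD')$ has kernel $\ker\bD\cap\ker\bD'$, which has dimension $n-2d+u+i$. So its image has dimension at least
\[
(n-d+1)-(n-2d+u+i)=t+1-i.
\]
Choose $S$ of dimension $t+1-i$ in this image. Every element of $S$ has the form $\bD\bx=\bD'\bx$, so $\beta_\bD$ and $\beta_{\bD'}$ agree on $W\times S$, and the two edges meet. Thus any family of disjoint edges, together with $\bO$, gives a $d$-code.

\emph{One vertex.} Choose $\bD\in\mathcal D$ uniformly. Fix a vertex $(W,S,\beta)$ with $\dim W=u+i$, and a basis $\by_1,\dots,\by_s$ of $S$, where $s=t+1-i$. The probability that $W\subseteq R(\bD)$ is $\gb ti/\gb{n-u}i\le q^{-i(n-d)}$. Given such a row space, $\bD$ is a uniform injective map on the $d$-dimensional space $\gf^n/\ker\bD$.

The edge contains the vertex exactly when each $\by_l$ is the image of some $\bx_l$ in this quotient with $\mathbf f\bx_l=\beta(\mathbf f,\by_l)$ for all $\mathbf f\in W$. These equations have $q^{d-u-i}=q^{s-1}$ solutions for each $l$. A given tuple $(\bx_l)$ is mapped to $(\by_l)$ with probability at most $1/\alpha(m,s)$. So the edge contains the vertex with probability at most $(1+o(1))q^{-i(n-d)+s(s-1)-ms}$. Expanding gives
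\[
-i(n-d)+s(s-1)-ms=(ut-mu)-\bigl[-(m-t)e+i(n-m-e-i)\bigr].
\]
The bracket is concave in $i$, and its values at $i=0$ and $i=t$ are the two exponents in the definition of $\theta$. It is thus at least $\log_q\theta$. Hence every vertex lies in the random edge with probability at most some $p$ with
\[
p=(1+o(1))\,q^{ut-mu}/\theta=\Theta\bigl(q^{-m(t+1)}\bigr).
\]

\emph{Two vertices.} Two distinct vertices of one edge have $(W,S)\ne(W',S')$. Since $\dim W+\dim S=\dim W'+\dim S'=d+1$, it follows that
\[
(\dim(W+W')-u)+\dim(S+S')\ge t+2.
\]
The row space and the column space of $\bD$ are independent, and each is uniform among its possible values. So both vertices lie in the random edge with probability $O(q^{-m(t+2)})=o(p)$.

Give every edge the weight $1/(p|\mathcal D|)$. Lemma~\ref{lem:kahn} yields at least $(1-o(1))/p$ disjoint edges. By (\ref{eq:P}) and (\ref{eq:capture}), the resulting code satisfies
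\[
P(\bO,U,t)\ge\frac{(1-o(1))\,q^{ut}}{p\,\alpha(m,u)}\ge(1-o(1))\,\theta.
\]
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:cdcsingle}}\label{app:cdc}

We follow the plan of Appendix~\ref{app:single}, with subspaces of $V$ in place of restrictions of the error.

\begin{IEEEproof}
Let $m=n-r$ and $k=r-d+1$, so that $z-k=d-1-b\ge0$. Call a subspace \emph{bad} if it lies in a codeword other than $C$. A decoder error occurs exactly when $V$ contains a bad subspace of dimension $z$. For $h\ge k$, let $\pi(h,j)$ be the proportion of bad subspaces among those $Z$ with $\dim Z=h$ and $\dim(Z\cap C)=j$. If $j\ge k$ or $h>r$, then $\pi(h,j)=0$, and we put $\pi^*(h,j)=0$. Otherwise we claim that
\begin{equation}\label{eq:pistar}
\pi(h,j)\le\pi^*(h,j):=\prod_{i=k}^{h-1}\frac{q^r-q^i}{q^n-q^{r+i-j}}.
\end{equation}

To see this, choose linearly independent $\bx_1,\dots,\bx_j\in C$ uniformly. For $j\le i<h$, choose $\bx_{i+1}$ uniformly outside $C+\langle\bx_1,\dots,\bx_i\rangle$, which has dimension $r+i-j$. The span of these $h$ vectors is uniform among the subspaces considered. At most one codeword contains $\bx_1,\dots,\bx_k$. Given that it contains $\bx_1,\dots,\bx_i$, the probability that it contains $\bx_{i+1}$ is at most the factor with index $i$ in (\ref{eq:pistar}). This proves the claim. Each factor is nonincreasing in $j$, and is at most $q^{-m}$ because $m\ge r$.

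Now let $Z$ be a uniform $z$-dimensional subspace of $V$, and put $j=\dim(Z\cap C)$. The law of $Z$ is invariant under the stabilizer of $C$ in the general linear group, so $Z$ is uniform given $j$. Hence
\begin{equation}\label{eq:cdcunion}
P(C)\le\gb va\,\mathbb E\,\pi^*(z,j)\le\gb vaq^{-m(d-1-b)}.
\end{equation}
Since $\gb va<K_q^{-1}q^{a(r-b)}$ and $d-1-b=a+e$, this gives (\ref{eq:cdcsingle}).

\emph{Proof of (\ref{eq:cdcratio}).} The middle term of (\ref{eq:cdcunion}) does not depend on the code, so it suffices to bound $\Pk$ from below in terms of it. Take a KK code, translated so that $C$ is the lifting of $\bO$. Let $j<k$, and write the vectors above as $\bx_i=(\by_i,\by_i')\in\gf^r\times\gf^m$. For $i>j$, the $\by_i$ are uniform and mutually independent. Independently of them, $(\by'_{j+1},\dots,\by'_z)$ is a uniform linearly independent tuple.

The span of $\bx_1,\dots,\bx_z$ lies in the lifting of $\bD$ exactly when $\by_i\bD=\by_i'$ for all $i$. This requires $\by_1,\dots,\by_z$ to be linearly independent, which has probability $\prod_{i=j}^{z-1}(1-q^{i-r})$. In that case, the MRD code restricted to their span is MRD with minimum distance $d-b$. Therefore
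\[
\pi(z,j)=\frac{\mu(z-j,d-b)}{\alpha(m,z-j)}\prod_{i=j}^{z-1}(1-q^{i-r})
=\pi^*(z,j)\,\frac{\mu(z-j,d-b)}{\alpha(m,k-j)}\prod_{i=j}^{k-1}(1-q^{i-r}).
\]
The last product is at least $1-q^{1-d}/(q-1)$. By (\ref{eq:mulow}), the fraction before it is at least $1-q^{z-m}/(q-1)$. Both bounds are nonnegative, so
\begin{equation}\label{eq:kklow}
\pi(z,j)\ge\left(1-\frac{q^{1-d}+q^{z-m}}{q-1}\right)\pi^*(z,j).
\end{equation}

If a bad $Z\subseteq V$ of dimension $z$ lies in no bad $Z'\subseteq V$ of dimension $z+1$, then $Z=V\cap D$, where $D$ is the output of the decoder. So there is at most one such $Z$, and its existence implies a decoder error. Each $Z$ lies in $\gb a1$ subspaces $Z'\subseteq V$ of dimension $z+1$. Each of these has $j'=\dim(Z'\cap C)\ge j$, and (\ref{eq:pistar}) gives $\pi(z+1,j')\le q^{-m}\pi^*(z,j)$. Taking expectations, we get
\[
\Pk\ge\gb va\,\mathbb E\left[\pi(z,j)-\gb a1q^{-m}\pi^*(z,j)\right].
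\]
Together with (\ref{eq:kklow}) and (\ref{eq:cdcunion}), this proves (\ref{eq:cdcratio}).

\emph{Optimality of the constant.} We use the count behind \cite[Proposition 6]{GY}. Take a KK code and $u=2d-a-b$, so that $\dim(V\cap C)=r-d+a$. There are $q^{(d-a)(d-b)}\gb r{d-a}\gb m{d-b}$ possible outputs $V$, and there are $\gb rd(q^m-1)$ codewords $D$ at injection distance $d$ from $C$. For each such $D$, choose $A\subseteq C$ of dimension $r-d+a$ and $B\subseteq D$ of dimension $r-b$, both containing $C\cap D$. Then $V=A+B$ has dimension $v$ and satisfies $V\cap C=A$ and $V\cap D=B$. It is thus a possible output, and it is decoded to $D$. Hence
\[
\Pk\ge\frac{(q^m-1)\gb rd\gb da\gb db}{q^{(d-a)(d-b)}\gb r{d-a}\gb m{d-b}}.
\]
Let $a$, $b$, and $r-d$ tend to infinity. By (\ref{eq:gauss}), each of the five Gaussian binomials is asymptotic to $K_q^{-1}$ times its leading power of $q$. The right-hand side is therefore asymptotic to $K_q^{-1}q^{a(r-b)-m(d-1-b)}$, which is the last expression in (\ref{eq:cdcsingle}).
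\end{IEEEproof}

\end{document}
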